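# A short proof that the second conformal eigenvalue is not attained near the round sphere in dimensions 3 to 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premoselli and Vétois proved that, for $3\le n\le 10$ and metrics close to the round metric on $\mathbb S^n$, the second conformal eigenvalue of the conformal Laplacian equals the Ammann–Humbert upper bound and is not attained. We give a short proof without blow-up analysis. It uses the Bianchi–Egnell inequality, a completion of squares, and the second variation of total scalar curvature. Closeness in $C^{n+5}$ suffices, and closeness in $C^2$ suffices when $n\le5$.

## 1. Introduction

Let $n\ge3$, let $g_0$ be the round metric on $\mathbb S^n$, and put
$$p=\frac{2n}{n-2},\qquad \beta=\frac{n-2}{2},\qquad c_n=\frac{n-2}{4(n-1)}.$$
For a metric $g$ with scalar curvature $R_g$, let $L_g=-\operatorname{div}_g\nabla+c_nR_g$ and
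$$Q_g(u)=\int\big(|du|_g^2+c_nR_gu^2\big)\,dv_g,\qquad J_g(u)=\frac{Q_g(u)}{\|u\|^2_{L^p(g)}},\qquad Y(g)=\inf_{u\in H^1\setminus\{0\}}J_g(u).$$
Write $S=Y(g_0)$. The conformal eigenvalues are
$$\Lambda_k(g)=\inf_{\hat g\in[g]}\lambda_k(L_{\hat g})\operatorname{Vol}(\hat g)^{2/n}.$$
We only consider metrics with $Y(g)>0$, for which $\Lambda_1(g)=Y(g)$.

A *generalized metric* [AH] is an expression $Vg$ with $0\le V\in L^{n/2}$ and $V\not\equiv0$. Its volume is $\int V^{n/2}dv_g$. Its eigenvalues $\lambda_k(Vg)$ are the min-max values of $Q_g(u)/\int Vu^2dv_g$. For smooth positive $V$ these are the usual notions.

**Theorem 1** (Premoselli–Vétois [PV, Theorem 1.1], here with an explicit norm). *Let $3\le n\le10$. There is $\delta>0$ such that every smooth metric $g$ on $\mathbb S^n$ with $\|g-g_0\|_{C^{n+5}}<\delta$ satisfies*
$$\Lambda_2(g)^{n/2}=\Lambda_1(g)^{n/2}+\Lambda_1(g_0)^{n/2},$$
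*and $\Lambda_2(g)$ is not attained by any generalized metric.*

### Previous results

Ammann and Humbert [AH] proved that $\Lambda_2^{n/2}\le Y^{n/2}+S^{n/2}$ on closed manifolds with $Y>0$. They showed that $\Lambda_2$ is attained when the inequality is strict, and that it is strict when $n\ge11$ and the metric is not locally conformally flat. They also settled the case $g=g_0$.

Premoselli and Vétois proved Theorem 1 in a $C^m$ norm, with $m$ unspecified and at least a given $m_0$. Their statement follows from ours by taking $m=\max(m_0,n+5)$. Theirs is the only earlier proof I know of. It analyzes a blowing-up sequence of sign-changing solutions of the Yamabe equation, using:

- Struwe's decomposition and a pointwise blow-up theory for sign-changing solutions;
- an earlier theorem of theirs that excludes a nonzero weak limit;
- conformal normal coordinates, refined pointwise estimates with correction terms, and a Pohozaev identity;
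- the positivity of a quadratic form of Khuri, Marques and Schoen [KMS].

### What is new

The proof below uses none of these tools. It also does not use the solution of the Yamabe problem or the existence theorem of [AH]. It treats all dimensions $3\le n\le 10$ at once and gives the explicit norm $C^{n+5}$, which improves to $C^2$ for $n\le5$ (Remark 7). The separate energy-gap result [PV, Theorem 2.1] is not needed and is not reproved here.

We prove Theorem 1 in the following form, which involves no equation.

**Theorem 2.** *Under the hypotheses of Theorem 1, any nonzero $u_1,u_2\in H^1(\mathbb S^n)$ with $u_1u_2=0$ a.e. satisfy*
$$J_g(u_1)^{n/2}+J_g(u_2)^{n/2}>Y(g)^{n/2}+S^{n/2}.\tag{1}$$

Here is the plan. After a diffeomorphism and a conformal change, $g=e^h$ with $h$ trace-free and divergence-free. If (1) fails, each $u_i$ is close to a strictly positive function (Section 3). Since $u_1u_2=0$, the minimum of these two positive functions is small, and this forces $S-Y\le C\|h\|_{C^2}^4$ (Section 4). The constant test function gives $S-Y\ge c\|h\|_{H^1}^2$. By interpolation, the two bounds are incompatible (Section 5).

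Several ingredients are borrowed. The idea of contradicting an upper bound on $S-Y$ with a test function is in [PV]. Lemma 3 is the completion of the square of Dolbeault and Jankowiak [DJ]. Lemma 4 is a perturbative relative of the Li–Ricciardi inequality [LR], and the cancellation it uses is familiar from [AM, Br]. The gauge and the second variation in Section 5 are classical [Be, Chapter 4]. Section 6 follows [AH].

## 2. Preliminaries

In Sections 2–5, all norms, integrals, distances, traces and covariant derivatives refer to $g_0$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$, and $A\approx B$ if $A\lesssim B\lesssim A$.

### Bubbles

For $y\in\mathbb S^n\subset\mathbb R^{n+1}$ and $0<\mu\le1$, let
$$U_{y,\mu}=\ell^{-\beta},\qquad \ell(z)=\mu+\tfrac14(\mu^{-1}-\mu)|z-y|^2 .$$
By the theorem of Aubin and Talenti, the minimizers of $J_{g_0}$ are the nonzero multiples of these functions. In particular $S=J_{g_0}(1)$. With $U=U_{y,\mu}$ and $\sigma=\mu+\operatorname{dist}(y,\cdot)$, we have
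$$U\approx\mu^\beta\sigma^{-2\beta},\qquad |\nabla U|\lesssim U/\sigma,\qquad \|U\|_p\approx1.\tag{2}$$
The function $\ell$ is the restriction of an affine function, so $\nabla^2\ell$ is pointwise a multiple of $g_0$. Since $c_n\,2\beta(2\beta+1)=\beta^2$, it follows that
$$c_n\nabla^2(U^2)-dU\otimes dU\quad\text{is pointwise a multiple of }g_0.\tag{3}$$

### Quoted results

Besides the standard Sobolev, Hardy and interpolation inequalities and linear elliptic theory, we use three results. All three hold in every dimension $n\geq 3$.

**(A) Bianchi–Egnell inequality** ([BE], transferred by stereographic projection). For each $u\in H^1(\mathbb S^n)$ there is a real multiple $U$ of some $U_{y,\mu}$ such that
$$\|u-U\|_{H^1}^2\lesssim Q_{g_0}(u)-S\|u\|_p^2.$$

**(B) Weak Harnack inequality** ([GT, Theorem 8.18], applied on a fixed finite cover by overlapping balls). If $g$ is $C^2$-close to $g_0$, $0\le v\in H^1$, and $L_gv\ge0$ weakly, then $v\gtrsim\int v$ a.e.

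**(C) Composition** [IKT]. On a closed oriented $n$-manifold, for an integer $s>n/2+1$, the map $(f,\Phi)\mapsto f\circ\Phi$ is $C^1$ from $H^{s+1}\times\{H^s\text{ diffeomorphisms}\}$ to $H^s$.

### Normalized metrics

For a trace-free symmetric tensor $h$, let $e^h$ denote the metric $g_0(e^h\cdot,\cdot)$. Its volume form is that of $g_0$. Every metric $g$ is conformal to $e^{N(g)}$, where $N(g)$ is the trace-free part of $\log(g_0^{-1}g)$.

If $\Phi$ is a $C^3$ diffeomorphism and $\tilde g=e^{N(\Phi^*g)}$, then $\Phi^*g=\varphi^{p-2}\tilde g$ for a positive function $\varphi$. By conformal covariance, the function $\tilde u=\varphi\,(u\circ\Phi)$ satisfies
$$Q_{\tilde g}(\tilde u)=Q_g(u),\qquad |\tilde u|^p\,dv_{g_0}=\Phi^*(|u|^p\,dv_g).\tag{4}$$

Now let $g=e^h$ with $\|h\|_{C^2}$ small. Let
$$\Gamma^k_{ij}=\tfrac12g^{kl}(\nabla_ig_{jl}+\nabla_jg_{il}-\nabla_lg_{ij})$$
be the difference of the two Levi-Civita connections. The volume forms agree, so $\Gamma^k_{kj}=0$ and
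$$\operatorname{Ric}(g)_{ij}=(n-1)(g_0)_{ij}+\nabla_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}.$$
Contract with $g^{ij}$ and use $\nabla_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}$. This gives the exact formula
$$R_g=(n-1)\operatorname{tr}e^{-h}-\nabla_i\nabla_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.\tag{5}$$
In particular,
$$R_g-R_{g_0}=\nabla_i\nabla_jh_{ij}+O\big(|h|^2+|\nabla h|^2+|h||\nabla^2h|\big),\tag{6}$$
and therefore
$$|Q_g(u)-Q_{g_0}(u)|\lesssim\|h\|_{C^2}\|u\|_{H^1}^2.\tag{7}$$

## 3. Two approximations by positive functions

Throughout Sections 3 and 4 we assume $3\le n\le 10$ and
$$g=e^h,\qquad \operatorname{tr}h=0,\qquad \varepsilon:=\|h\|_{C^2}\le\varepsilon_0,$$
where $\varepsilon_0>0$ is small and depends only on $n$. Write $Y=Y(g)$. By (6) and (7), we have $R_g\approx1$, $Q_g(u)\approx\|u\|_{H^1}^2$ and $Y\approx1$.

The first lemma controls $u$ by its energy excess over $Y$.

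**Lemma 3.** *Let $0\le u\in H^1$ with $\|u\|_p=1$. There is a function $v$ such that*
$$\|u-v\|_p^2\lesssim Q_g(u)-Y\qquad\text{and}\qquad v\gtrsim\int u^{p-1}\ \text{ a.e.}$$

*Proof.* Let $v\in H^1$ solve $L_gv=Yu^{p-1}$. Then
$$Q_g(v)=Y\int u^{p-1}v\le Y\|v\|_p\le\sqrt{YQ_g(v)},$$
so $Q_g(v)\le Y$. Hence
$$Y\|u-v\|_p^2\le Q_g(u-v)=Q_g(u)-2Y+Q_g(v)\le Q_g(u)-Y.$$
The maximum principle gives $v\ge0$. Integrating the equation gives $\int v\approx\int u^{p-1}$. Now apply (B). ∎

The second lemma shows that a function with energy at most $S$ is very close to a bubble, and that its energy is very close to $S$.

**Lemma 4.** *Let $0\le u\in H^1$ with $\|u\|_p=1$ and $Q_g(u)\le S$. There are $\mu\in(0,1]$, $y'\in\mathbb S^n$ and a function $W\approx U_{y',\mu}$ such that*
$$S-Q_g(u)+\|u-W\|_p^2\lesssim\varepsilon^2\mu^\beta\qquad\text{and}\qquad\mu^\beta\lesssim\int u^{p-1}.$$

*Proof.* **Step 1: make the metric round to first order where $u$ lives.** Among closed balls carrying at least half of $\int u^p$, choose one of least radius, $B(x,\rho)$.

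Work in $g_0$-normal coordinates $z$ centered at $x$. Let $A=g(x)^{-1/2}$, and let $\chi$ be a fixed cutoff supported in the chart and equal to $1$ near $0$. Define
$$\Phi(z)=z+\chi(z)\Big(Az-z-\tfrac12\Gamma_x(Az,Az)\Big),$$
extended by the identity. Then $\Phi(x)=x$ and $\|\Phi-\mathrm{id}\|_{C^3}\lesssim\varepsilon$. So $\Phi$ is a diffeomorphism, $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz, and $\|\Phi^*g-g_0\|_{C^2}\lesssim\varepsilon$.

By construction, $\Phi^*g$ equals $g_0$ at $x$, and its Christoffel symbols vanish there. Thus $\tilde h=N(\Phi^*g)$ and $\nabla\tilde h$ vanish at $x$. With $r=\operatorname{dist}(x,\cdot)$, we obtain
$$|\tilde h|\lesssim\varepsilon r^2,\qquad|\nabla\tilde h|\lesssim\varepsilon r,\qquad|\nabla^2\tilde h|\lesssim\varepsilon.\tag{8}$$
Let $\tilde g=e^{\tilde h}$ and $\tilde u=\varphi\,(u\circ\Phi)$ as in (4). Here $\varphi\approx1$.

**Step 2: locate the bubble.** By (A), we can write $\tilde u=U+w$ with $U=\kappa U_{y,\mu}$ and
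$$c\|w\|_{H^1}^2\le Q_{g_0}(\tilde u)-S,\tag{9}$$
where $c=c(n)>0$. Since $Q_{\tilde g}(\tilde u)\le S$, the right side is $O(\varepsilon)$ by (7). As $\tilde u\ge0$ and $\|\tilde u\|_p=1$, it follows that $\kappa>0$ and $\kappa\approx1$.

By (2), the $L^p$ norm of $\tilde u$ outside $B(y,K\mu)$ is $O(K^{-\beta}+\sqrt\varepsilon)$. So for a large $K=K(n)$, this ball carries more than half of $\int\tilde u^p$. By (4), the ball $B(\Phi(y),2K\mu)$ carries more than half of $\int u^p$. It therefore meets $B(x,\rho)$, and $\rho\le2K\mu$ by minimality. Hence
$$\operatorname{dist}(x,y)\le2\operatorname{dist}(x,\Phi(y))\le8K\mu.$$
Thus $r\lesssim\sigma=\mu+\operatorname{dist}(y,\cdot)$. Now (2) gives $r|\nabla U|\lesssim U$ and
$$\int r^2U^2\lesssim\mu^{2\beta}\int_0^\pi(\mu+t)^{5-n}\,dt\lesssim\mu^{2\beta}\int_0^\pi(\mu+t)^{-1-\beta}\,dt\lesssim\mu^\beta.\tag{10}$$
The middle inequality uses $5-n\ge-1-\beta$, which is equivalent to $n\le10$. This is the only place where the upper bound on the dimension is used.

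**Step 3: compare the energies.** Let $q$ be the symmetric bilinear form associated with $Q_{\tilde g}-Q_{g_0}$:
$$q(f_1,f_2)=\int\Big(\big\langle(e^{-\tilde h}-I)\nabla f_1,\nabla f_2\big\rangle+c_n(R_{\tilde g}-R_{g_0})f_1f_2\Big).$$
By (6), (8) and two integrations by parts,
$$q(U,U)=\int\big\langle\tilde h,\;c_n\nabla^2(U^2)-dU\otimes dU\big\rangle+O\Big(\varepsilon^2\int\big(r^4|\nabla U|^2+r^2U^2\big)\Big).$$
The first integral vanishes by (3), because $\tilde h$ is trace-free. So $|q(U,U)|\lesssim\varepsilon^2\|rU\|_2^2$.

Next, (8) and Hardy's inequality $\|w/r\|_2\lesssim\|w\|_{H^1}$ give
$$|q(U,w)|\lesssim\varepsilon\int\big(r^2|\nabla U||\nabla w|+U|w|\big)\lesssim\varepsilon\|rU\|_2\|w\|_{H^1}.$$
Finally, $|q(w,w)|\lesssim\varepsilon\|w\|_{H^1}^2$ by (7). Combining these bounds with (4) and (9),
$$S-Q_g(u)+c\|w\|_{H^1}^2\le-q(\tilde u,\tilde u)\lesssim\varepsilon^2\|rU\|_2^2+\varepsilon\|rU\|_2\|w\|_{H^1}+\varepsilon\|w\|_{H^1}^2.$$
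We absorb the terms containing $w$ by Young's inequality and then use (10):
$$S-Q_g(u)+\|w\|_{H^1}^2\lesssim\varepsilon^2\|rU\|_2^2\lesssim\varepsilon^2\mu^\beta.$$

Set $W=(U/\varphi)\circ\Phi^{-1}$ and $y'=\Phi(y)$. Then $W\approx U_{y',\mu}$ by (2), and $\|u-W\|_p=\|w\|_p$ by (4). This proves the first inequality. The second follows from
$$1=\int u^p\le\int u^{p-1}W+\|u-W\|_p\le C\mu^{-\beta}\int u^{p-1}+\tfrac12.\qquad∎$$

## 4. Two functions with disjoint supports

**Proposition 5.** *Let $g=e^h$ be as in Section 3. If (1) fails for some nonzero $u_1,u_2\in H^1$ with $u_1u_2=0$, then $\varepsilon>0$ and $S-Y\lesssim\varepsilon^4$.*

*Proof.* Replace $u_i$ by $|u_i|/\|u_i\|_p$, and put $J_i=Q_g(u_i)\ge Y$. The failure of (1) reads
$$J_1^{n/2}-Y^{n/2}\le S^{n/2}-J_2^{n/2}.$$
It implies $Y\le J_i\le S$ for both $i$. Label the functions so that
$$a:=\int u_1^{p-1}\ge\int u_2^{p-1}.$$
By Hölder's inequality, $0<a\lesssim1$. By the mean value theorem,
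$$J_1-Y\lesssim S-J_2.\tag{11}$$

Apply Lemma 3 to $u_1$ to get $v$. Apply Lemma 4 to $u_2$ to get $\mu$, $y'$ and $W$. Then $v\gtrsim a$ and $\mu^\beta\lesssim a$. At almost every point one of $u_1,u_2$ vanishes, so
$$0\le\min(v,W)\le|u_1-v|+|u_2-W|.$$
The two lemmas and (11) therefore give
$$\|\min(v,W)\|_p^2\lesssim(J_1-Y)+\|u_2-W\|_p^2\lesssim\varepsilon^2\mu^\beta.\tag{12}$$

For a lower bound, define $t>0$ by $t^{2\beta}=\mu^\beta/a$. Since $\mu^\beta\lesssim a\lesssim1$, we have $\mu\le\sqrt\mu\lesssim t\lesssim1$. So the ball $B(y',t)$ has volume $\gtrsim t^n$, and on this ball $W\gtrsim\mu^\beta t^{-2\beta}=a$. Since $2n/p=2\beta$,
$$\|\min(v,W)\|_p^2\gtrsim a^2t^{2\beta}=a\mu^\beta.\tag{13}$$

Comparing (12) and (13) gives $0<a\lesssim\varepsilon^2$. Lemma 4, applied to each $u_i$, now yields
$$S-J_i\lesssim\varepsilon^2\int u_i^{p-1}\le\varepsilon^2a\lesssim\varepsilon^4.$$
By (11), $S-Y=(S-J_1)+(J_1-Y)\lesssim\varepsilon^4$. ∎

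## 5. Proof of Theorem 2

Set $s=n+4$. The next lemma collects two classical facts.

**Lemma 6.**

(a) *For each $\eta>0$ there is $\delta>0$ with the following property. If $\|g-g_0\|_{C^{s+1}}<\delta$, there is a $C^3$ diffeomorphism $\Phi$ such that $h=N(\Phi^*g)$ satisfies $\operatorname{div}h=0$ and $\|h\|_{H^s}<\eta$.*

(b) *If $h$ is trace-free, divergence-free and small in $C^2$, then $\|h\|_{H^1}^2\lesssim S-Y(e^h)$.*

*Proof.* (a) For a vector field $X$, let $\mathcal DX$ be the trace-free part of the Lie derivative $\mathcal L_Xg_0$. Let $\mathcal K=\ker\mathcal D$ be the space of conformal Killing fields. The divergence of any trace-free symmetric tensor is $L^2$-orthogonal to $\mathcal K$.

For $X$ small in $H^{s+1}\subset C^3$, define
$$\Phi_X(z)=\frac{z+X(z)}{|z+X(z)|},\qquad F(X,g)=\operatorname{div}N(\Phi_X^*g).$$
By (C), and because $H^s$ is an algebra, $(X,g)\mapsto N(\Phi_X^*g)$ is $C^1$ from a neighborhood of $(0,g_0)$ in $H^{s+1}\times H^{s+1}$ to $H^s$. So $F$ is $C^1$ with values in $H^{s-1}\cap\mathcal K^\perp$, and $F(0,g_0)=0$.

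The derivative of $F$ in $X$ at $(0,g_0)$ is $\operatorname{div}\mathcal D=-\frac12\mathcal D^*\mathcal D$. This operator is self-adjoint with kernel $\mathcal K$. It is elliptic, since up to sign its symbol is $X\mapsto|\xi|^2X+(1-\frac2n)\langle\xi,X\rangle\xi$. Hence it is an isomorphism from $H^{s+1}\cap\mathcal K^\perp$ to $H^{s-1}\cap\mathcal K^\perp$. The implicit function theorem gives a continuous map $g\mapsto X(g)$ with $X(g_0)=0$ and $F(X(g),g)=0$. Take $\Phi=\Phi_{X(g)}$.

(b) Let $g=e^h$. In (5) we have
$$\operatorname{tr}e^{-h}=n+\tfrac12|h|^2+O(|h|^3),$$
$$g^{ij}\Gamma^k_{il}\Gamma^l_{jk}=-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ik}\nabla_kh_{il}+O(|h||\nabla h|^2).$$
On the unit sphere, a trace-free $h$ satisfies $\nabla_l\nabla_kh_{il}=\nabla_k\nabla_lh_{il}+nh_{ik}$. Since $\operatorname{div}h=0$, integration by parts gives $\int\nabla_lh_{ik}\nabla_kh_{il}=-n\int|h|^2$. Integrating (5), we get
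$$\int(R_g-R_{g_0})=-\frac14\int\big(|\nabla h|^2+2|h|^2\big)+O\big(\|h\|_{C^0}\|h\|_{H^1}^2\big).$$
The claim follows because
$$Y(g)\le J_g(1)=S+c_n|\mathbb S^n|^{-2/p}\int(R_g-R_{g_0}).\qquad∎$$

*Proof of Theorem 2.* By Lemma 6(a) and (4), we may assume that $g=e^h$, where $h$ is trace-free and divergence-free and $\|h\|_{H^{n+4}}<\eta$. Here $\eta>0$ is a small constant depending only on $n$. In particular $\varepsilon=\|h\|_{C^2}\le\varepsilon_0$.

Since $(n+5)/2>n/2+2$, Sobolev embedding and interpolation give
$$\varepsilon^2\lesssim\|h\|^2_{H^{(n+5)/2}}\lesssim\|h\|_{H^1}\|h\|_{H^{n+4}}\le\eta\|h\|_{H^1}.$$
If (1) fails, then Lemma 6(b) and Proposition 5 give
$$0<\varepsilon^4\lesssim\eta^2\|h\|_{H^1}^2\lesssim\eta^2\big(S-Y(g)\big)\lesssim\eta^2\varepsilon^4.$$
This is impossible for small $\eta$. ∎

## 6. Proof of Theorem 1

In this section $g$ is the original smooth metric, and integrals and norms refer to $dv_g$.

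**Strict lower bound.** Let $Vg$ be a generalized metric, with eigenvalues $\lambda_k=\lambda_k(Vg)>0$. The quadratic form $\int Vu^2$ is compact on $H^1$. By the spectral theorem (see [AH, Proposition 3.2]), there are $\phi_1,\phi_2\in H^1$ with
$$\phi_1\ge0,\qquad L_g\phi_k=\lambda_kV\phi_k,\qquad\int V\phi_j\phi_k=\delta_{jk}.$$
By (B), $\phi_1>0$ a.e. So the positive and negative parts $u_1,u_2$ of $\phi_2$ are both nonzero. Testing the equation for $\phi_2$ with $u_i$ and using Hölder's inequality,
$$Q_g(u_i)=\lambda_2\int Vu_i^2\le\lambda_2\Big(\int_{\{u_i>0\}}V^{n/2}\Big)^{2/n}\|u_i\|_p^2.$$
Theorem 2 then gives
$$\lambda_2(Vg)^{n/2}\int V^{n/2}\ \ge\ J_g(u_1)^{n/2}+J_g(u_2)^{n/2}\ >\ Y(g)^{n/2}+S^{n/2}.\tag{14}$$

**Upper bound.** For completeness we recall a proof of the Ammann–Humbert bound. Let $\tau>0$. Points have zero capacity, so there is a smooth $u_1$ that vanishes on some ball and has $J_g(u_1)<Y(g)+\tau$. Concentrating a Euclidean test function gives a smooth $u_2$ supported in that ball with $J_g(u_2)<S+\tau$.

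Normalize $\|u_i\|_p=1$ and put $V_0=\sum_iJ_g(u_i)|u_i|^{p-2}$. Then $Q_g(u)=\int V_0u^2$ for all $u$ in the span of $u_1,u_2$. Hence $\lambda_2(Vg)\le1$ for every smooth $V>V_0$. Letting $V\to V_0$ uniformly gives
$$\Lambda_2(g)^{n/2}\le\int V_0^{n/2}\le(Y(g)+\tau)^{n/2}+(S+\tau)^{n/2}.$$

Let $\tau\to0$ and combine with (14). We obtain $\Lambda_2(g)^{n/2}=Y(g)^{n/2}+S^{n/2}$. Since (14) is strict, no generalized metric attains this value. ∎

**Remark 7.** For $n\le5$, Theorems 1 and 2 hold with $C^2$ in place of $C^{n+5}$, and Section 5 is unnecessary. Indeed, replace $g$ by $e^{N(g)}$. The first inequality in (10) gives $\int r^2U^2\lesssim\mu^{2\beta}$, so Lemma 4 and (12) hold with $\varepsilon^2\mu^{2\beta}$ in place of $\varepsilon^2\mu^\beta$. If (1) failed, (13) would give $a\mu^\beta\lesssim\varepsilon^2\mu^{2\beta}\lesssim\varepsilon^2a\mu^\beta$, which is impossible for small $\varepsilon$.

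## References

[AH] B. Ammann and E. Humbert, *The second Yamabe invariant*, J. Funct. Anal. 235 (2006), 377–412.

[AM] A. Ambrosetti and A. Malchiodi, *A multiplicity result for the Yamabe problem on $S^n$*, J. Funct. Anal. 168 (1999), 529–561.

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BE] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[Br] S. Brendle, *Blow-up phenomena for the Yamabe equation*, J. Amer. Math. Soc. 21 (2008), 951–979.

[DJ] J. Dolbeault and G. Jankowiak, *Sobolev and Hardy–Littlewood–Sobolev inequalities*, J. Differential Equations 257 (2014), 1689–1720.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[IKT] H. Inci, T. Kappeler and P. Topalov, *On the regularity of the composition of diffeomorphisms*, Mem. Amer. Math. Soc. 226 (2013), no. 1062.

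[KMS] M. A. Khuri, F. C. Marques and R. M. Schoen, *A compactness theorem for the Yamabe problem*, J. Differential Geom. 81 (2009), 143–196.

[LR] Y. Y. Li and T. Ricciardi, *A sharp Sobolev inequality on Riemannian manifolds*, Commun. Pure Appl. Anal. 2 (2003), 1–31.

[PV] B. Premoselli and J. Vétois, *Nonexistence of minimizers for the second conformal eigenvalue near the round sphere in low dimensions*, J. Differential Geom., to appear; arXiv:2408.07823.
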